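\documentclass[1p,times,sort&compress]{elsarticle}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amsthm}

\newcommand{\Zz}{\mathbb Z}
\newcommand{\Rr}{\mathbb R}
\newcommand{\Ww}{\mathbf w}
\newcommand{\Ss}{\mathbf s}
\newcommand{\Cc}{\mathbf c}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\begin{document}
\begin{frontmatter}
\title{Reversible Christoffel factorizations in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bucci, De Luca and Zamboni proved that the Abelian comparison of two Sturmian words has 2 or 3 distinct terms, the longest of three being the product of the other two. We extend this theorem to every dimension $d$. The comparison of two parallel stepped hyperplanes of $\Zz^{d+1}$ has at most $d+2$ distinct terms, finite or infinite, whatever the slope and the intercepts, and this bound is optimal. When the slope is totally irrational and all terms are finite, there are exactly $d+1$ or $d+2$ of them, and the largest of $d+2$ is tiled by one copy of each of the others. We give the terms and their frequencies explicitly, and decide which of the two cases occurs. For $d=1$ this determines the terms of every reversible Christoffel factorization, singular words included.
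\end{abstract}
\end{frontmatter}

\section{Introduction}

Two infinite words $\Ww,\Ww'$ can be compared by cutting both at every length where their prefixes are Abelian equivalent, i.e., contain each letter equally often. If there are infinitely many cuts, one obtains two factorizations
\begin{equation}\label{eq:comp}
\Ww=x_1x_2\cdots x_n\cdots,\qquad \Ww'=x'_1x'_2\cdots x'_n\cdots,
\end{equation}
which form the \emph{Abelian comparison} of the two words.

For Sturmian words this comparison is very rigid. Fix an irrational \emph{slope} $\alpha\in(0,1)$. The Sturmian words of slope $\alpha$ are the words whose $n$-th letter, for $n\geq0$, is $h(n+1)-h(n)$, where
\begin{equation}\label{eq:mech}
h(n)=\lfloor n\alpha+\rho\rfloor,\ \ 0\leq\rho<1,
\qquad\text{or}\qquad
h(n)=\lceil n\alpha+\rho\rceil-1,\ \ 0<\rho\leq1 .
\end{equation}
They are called \emph{lower} and \emph{upper mechanical} respectively, and $\rho$ is the \emph{intercept}. The intercepts $0$ and $1$ give the words $0\Cc$ and $1\Cc$, where $\Cc$ is the characteristic word. Starting from the pair $(0,1)$ and repeatedly replacing one of the two entries by their product, one generates the \emph{Christoffel tree}; its entries are the lower Christoffel words, and their reversals are the upper ones (see~\cite{lothaire}).

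\begin{thm}[See Bucci, De Luca and Zamboni~\cite{bdz}]\label{thm:bdz}
Let $\Ww,\Ww'$ be Sturmian words with the same slope, other than the pair $0\Cc,1\Cc$. Then the comparison~\eqref{eq:comp} exists, each $x_n$ is a Christoffel word, and $x'_n$ is its reversal. The set $X$ of all the $x_n$ has 2 or 3 elements. If it has 3, the longest is a product of the other two.
\end{thm}

These factorizations are called \emph{reversible Christoffel} (RC). The paper~\cite{bdz} ends by asking for $X$, and in particular for its cardinality, as a function of the slope and of the difference between the intercepts. Closely related statements on Abelian returns are due to Puzynina and Zamboni~\cite{pz} and to Mas\'akov\'a and Pelantov\'a~\cite{mp}. The latter authors describe the return itineraries of an exchange of two intervals to an initial subinterval, and tell when there are only two. This amounts to an answer to the question when both words are lower mechanical, or both upper mechanical.

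All these results are one-dimensional, as is the three gap theorem~\cite{slater} from which Theorem~\ref{thm:bdz} is derived. In higher dimension, the direct analogues of the three gap theorem fail for almost all parameters~\cite{hm}. We shall see that Theorem~\ref{thm:bdz} nevertheless extends in full.

\medskip
The standard higher-dimensional Sturmian words are codings of stepped hyperplanes (cf.~\cite{bv,ai}). Let $d\geq1$ and $A=\{0,\dots,d\}$, and let $(e_i)_{i\in A}$ be the canonical basis of $\Zz^{d+1}$. We think of $x\in\Zz^{d+1}$ as the \emph{cube} $x+[0,1]^{d+1}$. The cubes $x$ and $x+e_i$ are \emph{adjacent}; they share the \emph{face} $[x,i]$, of \emph{type} $i$, whose \emph{upper cube} is $x+e_i$. A \emph{slope} is a vector $v=(v_i)_{i\in A}$ of positive numbers with sum $1$, and we write $L(x)=\langle x,v\rangle$. A \emph{ray} is a set $H$ of the form $(a,\infty)$ or $[a,\infty)$. It defines the \emph{stepped hyperplane}
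\[
S(H)=\{[x,i]\mid L(x)\notin H,\ L(x+e_i)\in H\}.
\]
Write the letter $i$ at the site $x+e_1+\dots+e_i$ of $\Zz^{d+1}/\Zz(1,\dots,1)\cong\Zz^d$ for each $[x,i]\in S(H)$. Every site receives one letter, and the resulting $d$-dimensional word codes the values of $L$ modulo $1$ by $d+1$ arcs of lengths $v_0,\dots,v_d$. We call $S(H)$ \emph{Sturmian} if $v$ is \emph{totally irrational}, i.e., if its coordinates are linearly independent over $\mathbb Q$.

The cubes lying between two parallel stepped hyperplanes form an arithmetic discrete hyperplane. The connectedness of such sets has been studied with the fully subtractive algorithm, first in percolation theory~\cite{meester,mn} and then in discrete geometry~\cite{jt,bjjp,dpv,dlv}. The same reduction appears in the Fine--Wilf problem for several periods~\cite{tz}. We borrow from these works the reduction step, and the threshold $\beta_c$ below is of the kind computed there. Our sets $P_k$ are the geometric palindromic closures of Domenjoud and Vuillon~\cite{dv}, and our map $\Phi$ is a dual substitution in the sense of Arnoux and Ito~\cite{ai}, used for this algorithm in~\cite{bjjp}. What we add is an exact account of all the components. Its key point is that a component which disappears in a reduction step survives as a \emph{face common to the two reduced hyperplanes}. To our knowledge, no bound on the number of shapes of components was known for $d\geq2$. A different extension of Christoffel words is given in~\cite{lr}, and a different higher-dimensional distance theorem in~\cite{abkst}.

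\medskip
In Section~\ref{sec:comp} we define the comparison of two stepped hyperplanes, check that it is the Abelian comparison when $d=1$, and set up the reduction. Our main result (Theorem~\ref{thm:main}) extends Theorem~\ref{thm:bdz} to every dimension, with $d+1$ and $d+2$ in place of $2$ and $3$, and lists the terms. We then show that the bound $d+2$ needs no hypothesis on the slope (Theorem~\ref{thm:any}), and that it becomes $d+r$ for the finite terms of $r$ Sturmian hyperplanes (Theorem~\ref{thm:several}). Finally, we answer the question of~\cite{bdz} for all pairs of Sturmian words (Corollary~\ref{cor:rc}). The proofs use neither Theorem~\ref{thm:bdz} nor the three gap theorem.

\section{Comparison of stepped hyperplanes: Christoffel patches}\label{sec:comp}

Fix a slope $v$ and two rays $H\supseteq H'$ with endpoints $a\leq b$. We call $W=H\setminus H'$ the \emph{window} and $\beta=b-a$ the \emph{distance}. The window may be open, closed or half-open. A \emph{bubble} is a connected component, for adjacency, of the set of cubes $L^{-1}(W)$. The \emph{terms} of the comparison of $S(H)$ and $S(H')$ are the bubbles and the faces common to the two hyperplanes. The \emph{lower} and \emph{upper sides} of a set $C$ of cubes are
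\[
\partial^-C=\{[x,i]\mid x\notin C,\ x+e_i\in C\},\qquad
\partial^+C=\{[x,i]\mid x\in C,\ x+e_i\notin C\},
\]
and both sides of a common face consist of that face.

A face of $S(H)$ is common if its upper cube lies in $L^{-1}(H')$. Otherwise it belongs to the lower side of the bubble containing its upper cube. Hence \emph{the lower sides of the terms partition $S(H)$}, and in the same way the upper sides partition $S(H')$. These two partitions play the role of~\eqref{eq:comp}.

Two common faces have the same \emph{shape} if they have the same type. Two bubbles have the same shape if every finite subset of either has a translate contained in the other. For finite bubbles this simply means that they are translates of each other. The \emph{reversal} of a set of faces is its image under a point reflection, considered up to translation.

Let us check that these definitions extend the Abelian comparison. For $d=1$, put $v=(1-\alpha,\alpha)$, and say that the cube $x$ lies in \emph{column} $\kappa(x)=x_0-x_1$. To the lower (resp.~upper) mechanical word of intercept $\rho$ we attach the ray $(\rho,\infty)$ (resp.~$[\rho,\infty)$).

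\begin{prop}\label{prop:dict}
Let $H\supseteq H'$ be the rays of two Sturmian words $\Ww,\Ww'$ of slope $\alpha$, other than the pair $0\Cc,1\Cc$. Then $\beta<1$, and no bubble meets column $0$. The lower and upper sides of the successive terms to the right of column $0$ spell the words $x_n$ and $x'_n$ of~\eqref{eq:comp}.
\end{prop}

\begin{proof}
Only the excluded pair has $\beta=1$. The cubes of column $n$ are the $(j,j-n)$, on which $L$ takes the values $j-n\alpha$. The largest $j$ with $j-n\alpha\notin H$ is the number $h(n)$ of~\eqref{eq:mech}; define $h'$ likewise for $H'$. Between columns $n$ and $n+1$ there is exactly one face of $S(H)$. Its type is $h(n+1)-h(n)$, and it is common if and only if $h=h'$ at both $n$ and $n+1$.

Column $n$ meets a bubble if and only if $h(n)\neq h'(n)$. Since $h(0)=h'(0)=0$, for $n\geq0$ this says that the prefixes of length $n$ are not Abelian equivalent. As $\beta<1$, a column has at most one cube in $L^{-1}(W)$. For two such cubes in consecutive columns, the values of $L$ differ by $1-\alpha$ or $-\alpha$, so the cubes are adjacent. Thus the bubbles correspond to the maximal runs of columns where $h\neq h'$, and the claim follows.
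\end{proof}

\subsection{The reduction step}

It is convenient to work with the values of $L$. Let $G$ be a subgroup of $\Rr$. A \emph{system} $(u,H,H')$ consists of a finite family $u=(u_i)$ of positive elements of $G$ and of two rays $H\supseteq H'$. Its cubes are the elements of $G$, and the face $[y,i]$ separates the adjacent cubes $y$ and $y+u_i$. Hyperplanes, terms, sides and shapes are defined as above. In particular,
\begin{equation}\label{eq:common}
[y,i]\text{ is a common face}\iff y\notin H\text{ and }y+u_i\in H'.
\end{equation}
When speaking of a system, we tacitly intersect all intervals with $G$. If $v$ is totally irrational, $L$ identifies $\Zz^{d+1}$ with the dense subgroup $G=L(\Zz^{d+1})$, and our comparison with the system $(v,H,H')$.

\begin{lemma}\label{lem:step}
Let $(u,H,H')$ be a system, and suppose that $\theta=u_\delta<u_i$ for all $i\neq\delta$. Put
\[
u^*_\delta=\theta,\qquad u^*_i=u_i-\theta\ \ (i\neq\delta),\qquad H^*=H'-\theta,
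\]
and assume that $W^*=H\setminus H^*$ is nonempty, so that $(u^*,H,H^*)$ is a system, the \emph{reduced} one.
\begin{enumerate}
\item The terms of the reduced system correspond bijectively to those of the original system, as follows:
\begin{itemize}
\item a bubble $C$ corresponds to the bubble $C\cup(C+\theta)$;
\item a common face $[y,i]$ with $i\neq\delta$ corresponds to the common face $[y,i]$;
\item a common face $[y,\delta]$ corresponds to the one-cube bubble $\{y+\theta\}$.
\end{itemize}
In particular, the original system has no common face of type $\delta$.
\item Map the faces of the reduced system to sets of faces of the original one by
\[
\Phi[y,i]=\{[y,i]\}\ \ (i\neq\delta),\qquad \Phi[y,\delta]=\partial^-\{y+\theta\}.
\]
The images of the faces of the reduced hyperplane $S^*(H)$ partition $S(H)$, and $\Phi$ maps the lower side of each term onto the lower side of the corresponding term.
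\end{enumerate}
\end{lemma}

\begin{proof}
Note that $H^*\subseteq H$, and that $t\in W^*$ if and only if $t$ and $t+\theta$ both lie in $W$.

(1) Since $W$ is an interval and $\theta\leq u_i$, we have
\begin{equation}\label{eq:edge}
t,\ t+u_i\in W\iff t,\ t+u_i-\theta\in W^* .
\end{equation}
Consider the sets $C\cup(C+\theta)$, where $C$ ranges over the reduced bubbles. They are pairwise disjoint, because two elements $t,t+\theta$ of $W^*$ are adjacent in the reduced system. Each of them is connected. Indeed, each pair $\{t,t+\theta\}$ with $t\in C$ is connected, and by~\eqref{eq:edge} the pairs coming from two adjacent cubes $t,t+u_i^*$ of $C$ either overlap (if $i=\delta$) or contain the adjacent cubes $t,t+u_i$. Again by~\eqref{eq:edge}, any two adjacent cubes of $W$ lie in one of these sets. So these sets are exactly the bubbles with more than one cube.

The remaining cubes $t\in W$ are those with $t\pm\theta\notin W$, that is, $t-\theta\notin H$ and $t\in H^*$. Conversely, these two conditions force $t\in W$: we have $t\in H^*\subseteq H$, and $t\in H'$ would give $t-\theta\in H^*\subseteq H$. By~\eqref{eq:common}, the two conditions say that $[t-\theta,\delta]$ is a common face of the reduced system.

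For $i\neq\delta$, condition~\eqref{eq:common} is the same in the two systems. For $i=\delta$, in the original system it reads $y\in H^*\setminus H$, which is impossible.

(2) We have $\Phi[z,\delta]=\{[z+\theta-u_i,i]\}_i$, so $\Phi$ sends the faces of $S^*(H)$ into $S(H)$. Given $[y,i]\in S(H)$, put $z=y+u_i-\theta$. If $z\in H$, then $i\neq\delta$ and $[y,i]\in S^*(H)$. If $z\notin H$, then $[z,\delta]\in S^*(H)$ and $[y,i]\in\Phi[z,\delta]$. In both cases no other face of $S^*(H)$ has $[y,i]$ in its image. This proves the partition property.

If a face of $S^*(H)$ has its upper cube in a reduced bubble $C$, the faces in its image have their upper cube in $C\cup(C+\theta)$. Together with the definition of $\Phi$ on common faces, this shows that $\Phi$ maps each lower side into the corresponding lower side. It maps it onto that side, because the lower sides partition $S^*(H)$ and $S(H)$.
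\end{proof}

\subsection{Christoffel patches}

Let $v$ be totally irrational. The \emph{fully subtractive algorithm} starts from $v^{(0)}=v$. At step $k$, it selects the letter $\delta_k$ for which $\theta_k=v^{(k)}_{\delta_k}$ is the smallest coordinate, and subtracts $\theta_k$ from all the other coordinates to obtain $v^{(k+1)}$. Each $v^{(k)}$ is a basis of $G$, so its coordinates are distinct and positive. Put
\[
s_k=\theta_0+\dots+\theta_{k-1},\qquad \beta_c=\lim_{k\to\infty}s_k,\qquad
P_k=\{0,\theta_0\}+\dots+\{0,\theta_{k-1}\},
\]
with $s_0=0$ and $P_0=\{0\}$. The coordinates of $v^{(k)}$ add up to $1-ds_k$, so $\beta_c\leq1/d$. For $d=1$ this is the Euclidean algorithm, and $\beta_c=1$. The sets $P_k$ increase strictly, since $\max P_k=s_k$.

We define sets of faces $X_{k,i}$ and $Z_k$, the \emph{Christoffel patches} of $v$, by $X_{0,i}=\{[0,i]\}$ and
\begin{equation}\label{eq:patch}
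Z_k=\bigcup_{i\in A}\bigl(X_{k,i}-v^{(k)}_i\bigr),\qquad
X_{k+1,i}=\begin{cases}Z_k+\theta_k&\text{if }i=\delta_k,\\ X_{k,i}&\text{otherwise.}\end{cases}
\end{equation}
Seen in $\Zz^{d+1}$, the sets $P_k$, $X_{k,i}$ and $Z_k$ depend only on the word $\delta_0\cdots\delta_{k-1}$.

Given rays $H\supseteq H'$, let $W_k=H\setminus(H'-s_k)$. If $W_k\neq\emptyset$, we call $(v^{(k)},H,H'-s_k)$ the system of \emph{level $k$}. Its common faces of type $i$ are the $[y,i]$ with $y$ in
\[
F_{k,i}=\{y\in G\mid y\notin H,\ y+v_i^{(k)}+s_k\in H'\}.
\]
Whenever they are nonempty, the intervals $W_k$ and $F_{k,i}$ have lengths $\beta-s_k$ and $v_i^{(k)}+s_k-\beta$.

\begin{prop}\label{prop:level}
Suppose $W_k\neq\emptyset$.
\begin{enumerate}
\item The terms of level $k$ correspond bijectively to those of level $0$. A bubble $C$ corresponds to $C+P_k$. A common face $[y,i]$ corresponds to itself if $i$ does not occur in $\delta_0\cdots\delta_{k-1}$, and to the bubble $y+\theta_j+P_j$ if $j<k$ is the last index with $\delta_j=i$.
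\item The sets $y+X_{k,i}$, where $[y,i]$ ranges over the level $k$ hyperplane defined by $H$, partition $S(H)$. Those coming from the lower side of a term of level $k$ partition the lower side of the corresponding term.
\end{enumerate}
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:step} $k$ times. The maps $\Phi$ commute with translations, so by~\eqref{eq:patch} and induction their composite sends the level $k$ face $[y,i]$ to $y+X_{k,i}$.
\end{proof}

\begin{cor}\label{cor:patch}
The union in~\eqref{eq:patch} is disjoint, $Z_k=\partial^-P_k$, and $\partial^+P_k$ is the reversal of $Z_k$. No two of $X_{k,0},\dots,X_{k,d},Z_k$ are translates of each other.
\end{cor}

\begin{proof}
Take $H=[0,\infty)$ and $H'=(s_k,\infty)$, so that $W_k=\{0\}$. The lower side of this level $k$ bubble consists of the faces $[-v_i^{(k)},i]$, and Proposition~\ref{prop:level} gives the first two claims. The reflection $t\mapsto s_k-t$ preserves $P_k$ and exchanges its two sides.

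By disjointness, $Z_k$ has more faces than each $X_{k,i}$; hence $|Z_k|$ increases strictly with $k$, starting from $d+1$. Each $X_{k,i}$ is either a single face of type $i$ or a translate of $Z_j$, with $j<k$ and $\delta_j=i$. The last claim follows.
\end{proof}

\section{Main results}

\subsection{Terms of a comparison}

The \emph{frequency} of a shape is its number of occurrences per site of $\Zz^d$. For totally irrational $v$, the values of $L$ are equidistributed modulo $1$. So a shape whose occurrences are parametrized by an interval of length $\ell\leq1$ has frequency $\ell$.

\begin{thm}\label{thm:main}
Let $S=S(H)$ and $S'=S(H')$, with $H\supseteq H'$, be distinct Sturmian hyperplanes of dimension $d$ and slope $v$, at distance $\beta$. The terms of their comparison have at most $d+2$ shapes, and the two sides of each finite term are reversals of each other. More precisely:
\begin{enumerate}
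\item If $\beta<\beta_c$, all terms are finite. Let $N$ be the largest integer with $W_N\neq\emptyset$, and let $\omega=\beta-s_N$. Up to translation, the set of lower sides is
\[
X=\{X_{N,0},\dots,X_{N,d},Z_N\},
\]
unless $S'=S+s_k$ for some $k\geq1$; in that case $N=k-1$, and $X_{N,\delta_N}$ must be removed. The frequency of $X_{N,i}$ is $v_i^{(N)}-\omega$, and that of $Z_N$ is $\omega$.

Thus $X$ has $d+1$ or $d+2$ elements. If it has $d+2$, the largest is the disjoint union of one translate of each of the others.
\item If $\beta\geq\beta_c$, there are infinite terms. They all have the same shape, with the possible exception of a bubble containing both endpoints of $W$. The finite terms have at most $d-1$ shapes.
\end{enumerate}
\end{thm}

\begin{proof}
We shall see that every finite bubble is a translate of some $P_j$, so the assertion about reversals follows from Corollary~\ref{cor:patch}.

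(1) The integer $N$ exists, because $W_0\neq\emptyset$, while $W_k=\emptyset$ as soon as $s_k>\beta$. As $G$ is dense, $0\leq\omega\leq\theta_N$. If two cubes $t$ and $t+v_i^{(N)}$ were in $W_N$, then $t+\theta_N$ would be too, and we would have $t\in W_{N+1}$. So all bubbles of level $N$ are single cubes. By Proposition~\ref{prop:level}, all terms are finite, and their lower sides are exactly
\begin{equation}\label{eq:list}
y+X_{N,i}\quad(i\in A,\ y\in F_{N,i})\qquad\text{and}\qquad t+Z_N\quad(t\in W_N).
\end{equation}
This gives the frequencies, and shows that $Z_N$ occurs. For $i\neq\delta_N$, the patch $X_{N,i}$ occurs too, since $v_i^{(N)}-\omega\geq v_i^{(N)}-\theta_N>0$.

It remains to examine $F_{N,\delta_N}=(H'-s_{N+1})\setminus H$. Since $W_{N+1}=H\setminus(H'-s_{N+1})$ is empty, $F_{N,\delta_N}$ is empty if and only if $H'$ and $H+s_{N+1}$ agree on $G$, that is, $S'=S+s_{N+1}$. Conversely, if $S'=S+s_k$ with $k\geq1$, then $W_k$ is empty and $W_{k-1}$ has length $\theta_{k-1}>0$, so $N=k-1$. The last assertions follow from Corollary~\ref{cor:patch}.

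(2) Now $\beta>s_k$ for all $k$, so every level is defined, and $\theta_k\to0$. Let $B$ be the set of letters occurring infinitely often in $(\delta_k)$. Then $|B|\geq2$, for otherwise $\theta_k$ would be ultimately constant. Choose $K$ such that $\delta_k\in B$ for all $k\geq K$.

No level has a common face of type $i\in B$. Indeed, by Lemma~\ref{lem:step} such a face would persist up to the first level $k$, from the given one on, with $\delta_k=i$; and at that level there is none. It follows from the same lemma that, for $k\geq K$, every bubble of level $k$ comes from a bubble of level $k+1$. By Proposition~\ref{prop:level}, the terms of level $0$ are therefore of two kinds.
\begin{itemize}
\item Those coming from common faces of level $K$. They are finite, with lower sides $y+X_{K,i}$ for $i\notin B$ and $y\in F_{K,i}$. They have at most $d+1-|B|\leq d-1$ shapes.
\item Those coming from bubbles of level $K$, of which there is at least one. For every $k\geq K$, such a term can be written $D=D_k+P_k$ with $D_k$ a bubble of level $k$. Hence it is infinite.
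\end{itemize}

The union of the infinite bubbles is $U=W_k+P_k$, for every $k\geq K$. Starting from a cube of $D_k$ and moving by steps $\pm\theta_k$ inside the interval $W_k$, one comes within $\theta_k$ of any point of $W_k$. So every point of $U$ is within $\theta_k$ of $D$. Letting $k\to\infty$, we see that each infinite bubble is dense in $U$.

To finish, it suffices to prove the following.
\begin{quote}
$(*)$ Let $C,D$ be infinite bubbles, and suppose that $C$ does not contain both $a$ and $b$. Then every finite set $Q\subseteq C$ has a translate contained in $D$.
\end{quote}
Enlarging $Q$, we may assume that it is connected and contains $t+P_K$ for some $t\in W_K$. The set $J=\{g\in G\mid Q+g\subseteq W\}$ is an interval of length $\beta-(\max Q-\min Q)$, which is positive by the assumption on $C$. For $g\in J$, both $t+g$ and $t+g+s_K$ lie in $W$, so $t+g\in W_K\subseteq U$. By density, $t+g\in D$ for some $g\in J$. The set $Q+g$ is then connected, lies in $W$ and meets $D$, so it is contained in $D$.

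In this case the total number of shapes is at most $(d-1)+2$.
\end{proof}

In particular, for every totally irrational slope the bound $d+2$ is attained at all but countably many distances below $\beta_c$.

\begin{example}
Let $d=2$, $v=(1,\sqrt2,\sqrt3)/\lambda$ and $\beta=1.8/\lambda$, where $\lambda=1+\sqrt2+\sqrt3$. Then $\delta_0\delta_1\delta_2=012$, and $\lambda s_k$ equals $1,\sqrt2,\sqrt3,2\sqrt2-1$ for $k=1,2,3,4$. So $N=3$. In $\Zz^3$ we have
\[
P_3=\{0,e_0\}+\{0,e_1-e_0\}+\{0,e_2-e_1\}.
\]
There is no common face, and the bubbles are translates of $P_0,P_1,P_2,P_3$, with $1,2,4,8$ cubes. Their lower sides have $3$, $5$, $9$ and $17=3+5+9$ faces.
\end{example}

\begin{remark}
It is shown in~\cite{bdz} that splitting the longest of three terms turns an RC factorization into a Sturmian word over the other two. Proposition~\ref{prop:level}(2) is the analogue in dimension $d$. Splitting each occurrence of $Z_N$ gives a tiling of $S$ by $X_{N,0},\dots,X_{N,d}$, whose tiles are arranged as the faces of a Sturmian hyperplane with slope proportional to $v^{(N)}$.
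\end{remark}

\subsection{Arbitrary slopes and several hyperplanes}

The bound does not depend on any irrationality assumption.

\begin{thm}\label{thm:any}
For every slope $v$ and all rays $H\supseteq H'$, the terms of the comparison of $S(H)$ and $S(H')$ have at most $d+2$ shapes.
\end{thm}

\begin{proof}
Consider the system $(v,H,H')$ over $G=L(\Zz^{d+1})$. If its window is empty, all terms are faces and there is nothing to prove. Otherwise, reduce it as long as $W_{k+1}\neq\emptyset$, with one modification: if the minimum $\theta_k$ is attained by several letters, first delete all of them but one. The deletion does not change adjacency. It loses no term either, since by~\eqref{eq:common} and $W_{k+1}\neq\emptyset$ these letters have no common face. So Lemma~\ref{lem:step} applies at each step, and Proposition~\ref{prop:level}(1) remains valid for the surviving letters.

If the process stops, the terms of the last level are faces and single cubes. The terms of the system then fall into at most $d+2$ classes under translation. If it never stops, then $s_k\leq\beta$ for all $k$, so $\theta_k\to0$ and $G$ is dense. The proof of Theorem~\ref{thm:main}(2) applies unchanged: the finite terms of the system fall into at most $d-1$ classes under translation, and $(*)$ holds.

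Let us return to $\Zz^{d+1}$. The common faces have the same types as in the system. Paths in $W$ lift to paths in $L^{-1}(W)$, so $L$ maps each bubble onto a bubble of the system. Let $C,D$ be bubbles in $\Zz^{d+1}$, let $Q\subseteq C$ be finite, nonempty and connected, and suppose that $L(Q)+g\subseteq L(D)$ for some $g\in G$. Choose $x\in Q$ and $x'\in D$ with $L(x')=L(x)+g$. Then $Q+x'-x$ is connected, lies in $L^{-1}(W)$ and meets $D$, so it is contained in $D$. Hence $C$ and $D$ have the same shape whenever $L(C)$ and $L(D)$ do. The number of shapes is thus at most $d+2$ in the first case, and at most $d+1$ in the second.
\end{proof}

In particular, the connected components of an arithmetic discrete hyperplane $\{x\in\Zz^m\mid 0\leq\langle x,v\rangle+\mu<\beta\}$ with positive normal vector have at most $m+1$ shapes, for every shift $\mu$ and thickness $\beta$.

Next, let $H_1\supseteq\dots\supseteq H_r$ be rays, with $r\geq2$. The \emph{joint comparison} of the hyperplanes $S(H_j)$ is the comparison of $S(H_1)$ and $S(H_r)$, in which each cube $x$ of a bubble is coloured by the index $j$ such that $L(x)\in H_j\setminus H_{j+1}$. The colours record how the intermediate hyperplanes run through the bubble.

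\begin{thm}\label{thm:several}
The joint comparison of $r$ Sturmian hyperplanes of dimension $d$ with the same slope has at most $d+r$ finite terms, up to colour-preserving translations. The bound is attained for every $r\geq2$ and every totally irrational slope.
\end{thm}

\begin{proof}
We may assume $S(H_1)\neq S(H_r)$. By the proof of Theorem~\ref{thm:main}, the uncoloured finite terms form at most $d+2$ families. Each family of bubbles has the form $\{y+Q\mid y\in I\}$, with $Q$ finite and $I$ an interval. Distinct bubbles are disjoint, so the intervals $I+q$, over all these families and all $q\in Q$, are pairwise disjoint. Consequently, for $1<j<r$, at most one of them meets both $H_j$ and its complement. Each of these $r-2$ rays thus makes at most one cut in one of the intervals $I$, and the colouring of $y+Q$ is constant on each resulting piece. This gives at most $(d+2)+(r-2)$ classes.

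For equality, take a distance $\beta$ with $s_N<\beta<s_{N+1}$, and choose the endpoints of $H_2,\dots,H_{r-1}$ distinct and interior to $W_N$. All the $X_{N,i}$ occur, and the cube $t$ of the bubble $t+P_N$, for $t\in W_N$, takes $r-1$ colours.
\end{proof}

For $d=1$, take $r$ Sturmian words of the same slope, not including both $0\Cc$ and $1\Cc$, and cut them wherever all $r$ prefixes are Abelian equivalent. The theorem says that at most $r+1$ distinct $r$-tuples of words appear.

\subsection{Terms of RC factorizations}

Let $d=1$ and $v=(1-\alpha,\alpha)$. Define a path in the Christoffel tree by $(\xi_{0,0},\xi_{0,1})=(0,1)$, the pair $(\xi_{k+1,0},\xi_{k+1,1})$ being obtained from $(\xi_{k,0},\xi_{k,1})$ by replacing $\xi_{k,\delta_k}$ with $\xi_{k,0}\xi_{k,1}$. We regard the column map $\kappa$ as a homomorphism from $G$ to $\Zz$; it satisfies $\kappa(v_0)=1$, $\kappa(v_1)=-1$ and $\kappa(1)=0$.

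\begin{lemma}\label{lem:words}
Let $p=|\xi_{k,0}|$ and $q=|\xi_{k,1}|$. Then $\kappa(v_0^{(k)})=q$ and $\kappa(v_1^{(k)})=-p$. The patch $X_{k,0}$ spells $\xi_{k,0}$ from column $0$ to column $p$, the patch $X_{k,1}$ spells $\xi_{k,1}$ from column $-q$ to column $0$, and $Z_k$ spells $\xi_{k,0}\xi_{k,1}$.
\end{lemma}

\begin{proof}
The claims on $\kappa$ and on the $X_{k,i}$ are clear for $k=0$; assume them for $k$. The two pieces of $Z_k$ in~\eqref{eq:patch} run from $-q$ to $p-q$ and from $p-q$ to $p$, so $Z_k$ spells $\xi_{k,0}\xi_{k,1}$. If $\delta_k=0$, then $Z_k+\theta_k$ runs from $0$ to $p+q$, and $\kappa(v_1^{(k+1)})=-p-q$. If $\delta_k=1$, it runs from $-p-q$ to $0$, and $\kappa(v_0^{(k+1)})=p+q$.
\end{proof}

Write $\alpha=[0;a_1,a_2,\dots]$, and put $\eta_{-1}=1$, $\eta_0=\alpha$ and $\eta_{n+1}=\eta_{n-1}-a_{n+1}\eta_n$. We have $1-s_{k+1}=\max(v_0^{(k)},v_1^{(k)})$. So the numbers $1-s_k$, for $k\geq0$, are the successive larger entries in the subtractive Euclidean algorithm applied to $(1,\alpha)$. They form the set
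\[
E_\alpha=\{\eta_{n-1}-j\eta_n\mid n\geq0,\ 0\leq j<a_{n+1}\}.
\]
We call a pair of Sturmian words \emph{mixed} if they are neither both lower mechanical nor both upper mechanical. The next result contains Theorem~\ref{thm:bdz} and answers the question of~\cite{bdz}. As noted in the introduction, for pairs that are not mixed it can also be deduced from~\cite{mp}.

\begin{cor}\label{cor:rc}
Let $\Ww,\Ww'$ be distinct Sturmian words of slope $\alpha$, other than the pair $0\Cc,1\Cc$, with $\Ww$ lexicographically smaller. Let $\beta$ be the distance between their intercepts. Define $N$ by $s_N<\beta\leq s_{N+1}$, except that $s_N\leq\beta<s_{N+1}$ when the pair is mixed and $\Ww$ is upper mechanical. Then the set of terms of the RC factorization of $\Ww$ determined by $\Ww'$ is
\[
X=\{\xi_{N,0},\ \xi_{N,1},\ \xi_{N,0}\xi_{N,1}\},
\]
with $\xi_{N,\delta_N}$ removed if and only if the pair is not mixed and $1-\beta\in E_\alpha$.
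\end{cor}

\begin{proof}
Attach rays $H\supseteq H'$ to $\Ww$ and $\Ww'$, both open or both closed if the pair is not mixed. We have $\beta<1=\beta_c$. By Proposition~\ref{prop:dict} and Lemma~\ref{lem:words}, we must decide which of the families in~\eqref{eq:list} have a member to the right of column $0$. This holds for every family whose interval has positive length, since such an interval meets arbitrarily large columns.

If the pair is not mixed, all the intervals in~\eqref{eq:list} are half-open, so they are empty or have positive length. Moreover, $S(H')=S(H)+s_k$ if and only if $\beta=s_k$. Theorem~\ref{thm:main} gives the result.

Suppose now that the pair is mixed. Then $a$ and $b$ belong to $G$ and lie in columns $\geq0$; otherwise, the two formulas in~\eqref{eq:mech} would agree for one of the intercepts and all $n\geq0$. The window is closed if $\Ww$ is upper mechanical, and open otherwise, so $N$ is the integer of Theorem~\ref{thm:main}. One ray contains its endpoint and the other does not. Hence $S(H')$ is not a translate of $S(H)$, and all three families are nonempty. An interval of length zero arises in only two situations.
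\begin{itemize}
\item The window is closed and $\beta=s_N$, so that $W_N=\{a\}$. The bubble $a+P_N$ contains $a$ and avoids column $0$, so it lies to the right of that column.
\item The window is open and $\beta=s_{N+1}$, so that $F_{N,\delta_N}=\{a\}$. Here $b-a=1-v^{(N)}_{1-\delta_N}$. By Lemma~\ref{lem:words}, the patch $a+X_{N,\delta_N}$ runs between the columns $\kappa(a)$ and $\kappa(b)$, both of which are $\geq0$.
\end{itemize}
So all three words occur in the factorization.
\end{proof}

\begin{example}
Let $\alpha=(3-\sqrt5)/2$, so that $\Cc$ is the Fibonacci word, $s_1=\alpha$, $s_2=1-\alpha$ and $\delta_0\delta_1=10$. The mixed pair $010\Cc,1001\Cc$ has intercepts $1-2\alpha$ and $2-3\alpha$, in columns $2$ and $3$, and $\beta=s_2$. Hence $N=1$ and $X=\{0,01,001\}$. The term $0$ occurs just once, between these two columns, as observed in~\cite{bdz}. A pair that is not mixed and has the same $\beta$ gives $X=\{01,001\}$. The cardinality of $X$ is therefore not a function of $\alpha$ and $\beta$ alone.
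\end{example}

\section{Future work}

Sturmian words are characterized by their numbers of Abelian returns~\cite{pz}. It would be interesting to know whether, under a suitable aperiodicity assumption, the bound $d+2$ characterizes hyperplanes among stepped surfaces when $d\geq2$. One may also enlarge the alphabet instead of the dimension, and ask which pairs of Arnoux--Rauzy words have an Abelian comparison with finitely many distinct terms.

\begin{thebibliography}{99}
\bibitem{abkst} P.~Arnoux, V.~Berth\'e, D.~H. Kim, W.~Steiner, J.~M. Thuswaldner, Higher-dimensional distance theorems and Brun algorithm, arXiv:2612.35287 (2026).
\bibitem{ai} P.~Arnoux, S.~Ito, Pisot substitutions and Rauzy fractals, Bull. Belg. Math. Soc. Simon Stevin 8 (2001).
\bibitem{bjjp} V.~Berth\'e, D.~Jamet, T.~Jolivet, X.~Proven\c cal, Critical connectedness of thin arithmetical discrete planes, arXiv:1312.7820 (2013).
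\bibitem{bv} V.~Berth\'e, L.~Vuillon, Tilings and rotations on the torus: a two-dimensional generalization of Sturmian sequences, Discrete Math. 223 (2000).
\bibitem{bdz} M.~Bucci, A.~De Luca, L.~Q. Zamboni, Reversible Christoffel factorizations, Theoret. Comput. Sci. 495 (2013).
\bibitem{dlv} E.~Domenjoud, B.~Laboureix, L.~Vuillon, Facet connectedness of arithmetic discrete hyperplanes with non-zero shift, in: DGCI 2019, Springer.
\bibitem{dpv} E.~Domenjoud, X.~Proven\c cal, L.~Vuillon, Facet connectedness of discrete hyperplanes with zero intercept: the general case, in: DGCI 2014, Springer.
\bibitem{dv} E.~Domenjoud, L.~Vuillon, Geometric palindromic closure, Unif. Distrib. Theory 7 (2012).
\bibitem{hm} A.~Haynes, J.~Marklof, Higher dimensional Steinhaus and Slater problems via homogeneous dynamics, Ann. Sci. \'Ec. Norm. Sup\'er. 53 (2020).
\bibitem{jt} D.~Jamet, J.-L. Toutant, Minimal arithmetic thickness connecting discrete planes, Discrete Appl. Math. 157 (2009).
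\bibitem{lr} S.~Labb\'e, C.~Reutenauer, A $d$-dimensional extension of Christoffel words, arXiv:1404.4021 (2014).
\bibitem{lothaire} M.~Lothaire, Algebraic Combinatorics on Words, Cambridge University Press, 2002.
\bibitem{mp} Z.~Mas\'akov\'a, E.~Pelantov\'a, Enumerating Abelian returns to prefixes of Sturmian words, arXiv:1303.0969 (2013).
\bibitem{meester} R.~Meester, An algorithm for calculating critical probabilities and percolation functions in percolation models defined by rotations, Ergodic Theory Dynam. Systems 9 (1989).
\bibitem{mn} R.~Meester, T.~Nowicki, Infinite clusters and critical values in two-dimensional circle percolation, Israel J. Math. 68 (1989).
\bibitem{pz} S.~Puzynina, L.~Q. Zamboni, Abelian returns in Sturmian words, J. Combin. Theory Ser. A 120 (2013).
\bibitem{slater} N.~B. Slater, Gaps and steps for the sequence $n\theta$ mod 1, Proc. Cambridge Philos. Soc. 63 (1967).
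\bibitem{tz} R.~Tijdeman, L.~Q. Zamboni, Fine and Wilf words for any periods, Indag. Math. 14 (2003).
\end{thebibliography}

\end{document}
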